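\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Herm}{\operatorname{Herm}}

\begin{document}

\title{Subadditive Choquet integrals on von Neumann algebras: examples and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Choquet, the integral with respect to a monotone set function is subadditive exactly when the set function is submodular. The integral still makes sense for self-adjoint operators, with projections in place of sets, but its subadditivity has so far been characterized only for functions of a trace. We give the criterion for an arbitrary capacity on a von Neumann algebra without a summand of type $\mathrm I_2$: the integral is subadditive if and only if the capacity is the sum of a positive linear functional and a submodular capacity which is invariant under equivalence of projections. No normality, continuity or invariance is assumed. As consequences we list the subadditive integrals on all $\sigma$-finite factors not of type $\mathrm I_2$, find the Minkowski summands of Schur--Horn orbitopes, and show that a coarea formula forces a seminorm to be unitarily invariant.
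\end{abstract}

\section{Introduction}

Many descriptions of uncertainty replace a probability measure by a capacity, that is, a set function which is monotone but need not be additive. Choquet \cite{choquet} defined the integral of a function with respect to a capacity through its level sets, and proved that this integral is subadditive precisely when the capacity is submodular. The same theorem is the basis of uncertainty aversion in Schmeidler's decision theory \cite{schmeidler}. In combinatorial optimization it takes the form of Edmonds' greedy algorithm and of the convexity of the Lov\'asz extension \cite{edmonds,lovasz}.

In quantum theory the events are the projections of a von Neumann algebra. Here the additive case is well understood. By the work of Gleason, Christensen and Yeadon \cite{gleason,christensen,yeadon}, every finitely additive probability on the projections comes from a state, unless the algebra has a summand of type $\mathrm I_2$. A non-additive theory has been developed from two sides. Upper expectations, which are the support functions of convex sets of states, are studied in \cite{BFZ,DV}. The Choquet integral of a self-adjoint operator was introduced on $B(H)$ by Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio \cite{CMMM}, who characterized it by comonotonic additivity. In the commutative case Choquet's theorem says where the two theories meet. Its noncommutative counterpart should answer the following question: \emph{which capacities on projections have a subadditive integral?}

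The answers available so far concern capacities which are functions of a trace. Ky Fan's inequality \cite{fan}, and its extension by Fack and Kosaki \cite{FK}, show that concave functions of the trace have subadditive integrals. Nagisa and Watatani have studied these ``non-linear traces of Choquet type'' on matrices, compact operators and semifinite factors, and have characterized the triangle inequality by concavity \cite{NW1,NW2,NW3}. Ninomiya \cite{ninomiya} treats Choquet traces on AF algebras. Unitary invariance is part of the definition in these papers. Without it we know of no earlier criterion, even for $3\times3$ matrices.

We answer the question for all von Neumann algebras without a summand of type $\mathrm I_2$. The integral is subadditive if and only if the capacity is a positive linear functional plus an invariant submodular capacity (Theorem \ref{main}). Thus everything which is not additive has to be invariant. In a $\sigma$-finite factor of type III, for instance, the only possibilities are $\varphi(a)+\varepsilon\max\sigma(a)$, with $\varphi$ a positive functional and $\varepsilon\ge0$.

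Three of our tools have a history. Reduction to $3\times3$ blocks is standard in work on the Mackey--Gleason problem. It is also the way in which Besnard \cite{besnard} shows that generating closed cones of hermitian matrices which are stable under non-decreasing functional calculus are trivial in size at least $3$. The passage from a vector measure on projections to a derivation was used by Bunce and Wright \cite{velocity} and by Ayupov and Kudaybergenov \cite{AK}. Finally, Proposition \ref{GR} is an operator version of the Gale--Ryser theorem \cite{gale,ryser}, and its induction is modelled on the combinatorial one.

Section 2 contains the definitions, the theorems that we quote, and two examples. In section 3 we prove that invariant submodular capacities have subadditive integrals in every von Neumann algebra. Section 4 is the core of the paper and ends with the classification. Its consequences are drawn in section 5.

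We now fix the notation. Throughout, $M$ is a von Neumann algebra, $M_h$ its self-adjoint part, $P(M)$ its set of projections and $M^*$ its Banach dual. Functionals are never assumed to be normal. We write $p^\perp=1-p$, and $c(p)$ for the central support of $p$. Murray--von Neumann equivalence and subequivalence are denoted by $\sim$ and $\precsim$. For $a\in M_h$ we put $E_a(t)=1_{(t,\infty)}(a)$.

The comparison theory of projections is used freely (\cite{KR}, chapters 6 and 8). We recall in particular Kaplansky's formula $p\vee q-q\sim p-p\wedge q$, which gives
\begin{equation}\label{kap}
p\wedge q^\perp=0\ \Longrightarrow\ p\precsim q .
\end{equation}
If $s$ is a partial isometry and the projections $e=ss^*$ and $f=s^*s$ are orthogonal, the unitary $s+s^*+1-e-f$ exchanges $e$ and $f$ and fixes every projection orthogonal to both.

\section{Capacities and Choquet integrals}

\begin{definition}
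A \emph{capacity} on $M$ is a function $v:P(M)\to[0,\infty)$ such that $v(0)=0$ and $v(p)\le v(q)$ whenever $p\le q$. Its \emph{Choquet integral} is
$$\Phi_v(a)=\int_0^\infty v(E_a(t))\,dt+\int_{-\infty}^0\big(v(E_a(t))-v(1)\big)\,dt,\qquad a\in M_h .$$
\end{definition}

The following properties are immediate.
\begin{enumerate}
\item[(C1)] $\Phi_v(\mu a+\lambda1)=\mu\Phi_v(a)+\lambda v(1)$ for $\mu\ge0$ and $\lambda\in\RR$.
\item[(C2)] $\Phi_v(\sum_i\mu_ip_i)=\sum_i\mu_iv(p_i)$ if $p_1\ge\dots\ge p_k$ are projections and $\mu_i\ge0$.
\item[(C3)] $\Phi_v(a)\le\Phi_v(b)$ if $a\le b$ and $a,b$ commute.
\end{enumerate}
The integral is additive in $v$. If $v$ is the restriction of a positive functional $\varphi$, then $\Phi_v=\varphi$. Indeed the two agree on elements of finite spectrum by (C1) and (C2), and both are norm continuous on abelian subalgebras by (C1) and (C3).

\begin{definition}
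A function $v:P(M)\to\RR$ is
\begin{enumerate}
\item \emph{submodular} if $v(p\vee q)+v(p\wedge q)\le v(p)+v(q)$ for all \emph{commuting} $p,q$,
\item \emph{unitarily invariant} if $v(upu^*)=v(p)$ for all $p$ and all unitaries $u\in M$,
\item \emph{invariant} if $v(p)=v(q)$ whenever $p\sim q$.
\end{enumerate}
\end{definition}

We shall rely on three known theorems. The first is only needed in finite dimension.

\begin{theorem}[Choquet \cite{choquet}]\label{classical}
If $M$ is abelian, $\Phi_v$ is subadditive if and only if the capacity $v$ is submodular.
\end{theorem}

\begin{theorem}[Bunce and Wright \cite{BW}]\label{BW}
Let $M$ have no summand of type $\mathrm I_2$ and let $X$ be a Banach space. Every bounded map $m:P(M)\to X$ such that $m(p+q)=m(p)+m(q)$ for orthogonal $p,q$ extends to a bounded linear map from $M$ to $X$.
\end{theorem}

We make $M^*$ a bimodule by $(a\cdot\omega)(x)=\omega(xa)$ and $(\omega\cdot a)(x)=\omega(ax)$. Johnson \cite{johnson} proved that a bounded Jordan derivation from a $C^*$-algebra to a Banach bimodule is a derivation. Haagerup \cite{haagerup} proved that a bounded derivation from a $C^*$-algebra to its dual is inner. Together these give the following statement.

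\begin{theorem}[Johnson, Haagerup]\label{JH}
Let $D:M\to M^*$ be a bounded linear map such that $D(a^2)=a\cdot D(a)+D(a)\cdot a$ for all $a\in M$. Then there is $T\in M^*$ such that $D(a)(x)=T(ax-xa)$ for all $a,x\in M$.
\end{theorem}

We close this section with two examples. On $M_n(\CC)$, with $n\ge3$, let $v(p)=\min(1,2p_{11})$. This capacity is a concave function of a state, so it is submodular, and $\Phi_v$ is subadditive on every abelian subalgebra. It is the expected shortfall at level $1/2$ of the law of $a$ in the first basis vector. However $v$ is not differentiable on the manifold of rank one projections, and it will follow from Theorem \ref{main} that $\Phi_v$ is not subadditive. So Theorem \ref{classical} does not extend as it stands.

On $M_2(\CC)$ the situation is the opposite. Every hermitian matrix has the form $\lambda1+\mu p$ with $\mu\ge0$ and $p$ a projection. Hence the support function of \emph{any} compact convex set of states is the Choquet integral of its restriction to projections. Take for instance $\Phi(a)=\max(a_{11},a_{22})$. It is not differentiable on the sphere of rank one projections, so its capacity is not a linear functional plus an invariant function. If $M$ has a summand $M_2(\CC)\otimes C(X)$, evaluation at a point of $X$ transfers this example to $M$. The hypothesis on summands of type $\mathrm I_2$ in Theorem \ref{main} is therefore necessary.

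\section{Invariant capacities}

In this section $M$ is arbitrary. We begin with a way of making projections commute.

\begin{lemma}\label{conj}
Let $e_1,\dots,e_k$ be orthogonal projections with sum $1$, and let $q\in P(M)$. There is a unitary $u\in M$ such that $uqu^*$ commutes with every $e_i$.
\end{lemma}
\begin{proof}
Put $e=e_1$ and $q'=q\wedge e+(q\vee e-e)$. This projection commutes with $e$, and $q\sim q'$ by Kaplansky's formula. The same formula gives
$$1-q=(1-q\vee e)+(q\vee e-q)\ \sim\ (1-q\vee e)+(e-q\wedge e)=1-q'.$$
So $q$ and $q'$ are unitarily equivalent. We conclude by induction on $k$, applied to $q'e^\perp$ in $e^\perp Me^\perp$.
\end{proof}

The two notions of invariance differ in infinite algebras, but not for the functions which concern us.

\begin{propo}\label{inv}
A unitarily invariant submodular capacity $w$ is invariant.
\end{propo}
\begin{proof}
Let $p\sim q$, and suppose first that $q\le p$. Choose $s$ with $s^*s=p$ and $ss^*=q$. The projections $e_n=s^n(p-q)s^{*n}$, $n\ge0$, are orthogonal and equivalent, and $e_n\le q$ for $n\ge1$. Put $\alpha_n=w(e_0+\dots+e_{n-1})$. Exchanging $e_0$ and $e_n$ shows that $w(e_1+\dots+e_n)=\alpha_n$. Submodularity for the pair $q$, $e_0+\dots+e_n$ now reads
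$$w(p)+\alpha_n\le w(q)+\alpha_{n+1}.$$
The sequence $(\alpha_n)$ is non-decreasing and bounded. Hence $w(p)\le w(q)$, and equality holds by monotonicity.

In general we may assume, by Lemma \ref{conj}, that $p$ and $q$ commute. Then $e=pq^\perp$ and $f=qp^\perp$ are orthogonal. There is a central projection $z$ with $ze\precsim zf$ and $z^\perp f\precsim z^\perp e$. Exchange $ze$ with a subprojection of $zf$, and $z^\perp f$ with a subprojection of $z^\perp e$. This turns $p$ into a unitarily equivalent projection $p'$ with $zp'\le zq$ and $z^\perp q\le z^\perp p'$. The projection $r=zq+z^\perp p'$ dominates $p'$ and $q$ and is equivalent to both. By the first case $w(p)=w(p')=w(r)=w(q)$.
\end{proof}

Let $V(M)$ be the monoid of equivalence classes $[p]$ of projections in matrix algebras over $M$, ordered by subequivalence. By the comparison theorem, finitely many classes become totally ordered on each summand of a suitable finite central decomposition of $M$. When a statement can be checked summand by summand, we refer to this step as \emph{splitting the centre}. We also use this name for the decomposition of a projection into a finite and a properly infinite part.

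\begin{lemma}\label{cancel}
If $x+u\le y+u$ and $u\le y$ in $V(M)$, then $x\le y$.
\end{lemma}
\begin{proof}
Split the centre so that $y$ is finite or properly infinite. In the second case $y+u\le2y=y$. In the first case $y+u$ is finite, and we cancel $u$ by means of the centre-valued trace of the corresponding corner.
\end{proof}

The next result says that the integer part of a sum of projections is a sum of commuting projections which are no larger.

\begin{propo}\label{GR}
Let $q_1,\dots,q_m\in P(M)$, let $a=q_1+\dots+q_m$, and put $c_j=1_{[j,\infty)}(a)$. There are pairwise commuting projections $r_i\precsim q_i$ such that $r_1+\dots+r_m=c_1+\dots+c_m$.
\end{propo}
\begin{proof}
After splitting the centre and renumbering, we may assume that the classes $y_i=[q_i]$ satisfy $y_1\ge\dots\ge y_m$.

First step: we show that
\begin{equation}\label{maj}
\sum_{i=k}^m[c_i]\le\sum_{i=k}^my_i\qquad(1\le k\le m).
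\end{equation}
Put $b=q_k+\dots+q_m$ and $b_j=1_{[j,\infty)}(b)$ for $1\le j\le m-k+1$. Since $a\le b+(k-1)1$, we have $c_{j+k-1}\wedge b_j^\perp=0$. So $c_{j+k-1}\precsim b_j$ by (\ref{kap}), and it suffices to prove $\sum_j[b_j]\le\sum_{i\ge k}y_i$.

All the $b_j$ lie under $e=q_k\vee\dots\vee q_m$, and $[e]\le\sum_{i\ge k}y_i$. Split the centre so that $e$ is finite or properly infinite. If it is properly infinite, then $\sum_j[b_j]\le m[e]=[e]$. If it is finite, let $\tau$ be the centre-valued trace of $eMe$. From $\sum_jb_j\le b$ we get $\sum_j\tau(b_j)\le\sum_{i\ge k}\tau(q_i)$. This gives the required inequality, since the centre-valued trace determines the order of projections in matrix algebras over $eMe$.

Second step: we prove the following statement for all von Neumann algebras, by induction on $m$. \emph{If $c_1\ge\dots\ge c_m$ are projections and $y_1\ge\dots\ge y_m$ are classes satisfying (\ref{maj}), there are commuting projections $r_i$ with $[r_i]\le y_i$ and $\sum r_i=\sum c_i$.}

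The case $m=1$ is clear, so let $m\ge2$. Split the centre so that $y_m$ is comparable with every $[c_i]$. If $[c_1]\le y_m$ we take $r_i=c_i$. Otherwise, since $[c_m]\le y_m$, there is $j\le m-1$ with
$$[c_{j+1}]\le y_m\le[c_j].$$
Write $y_m=[c_{j+1}]+x$ and split the centre so that $x$ is comparable with $[c_j-c_{j+1}]$. There is then a projection $r$ with
$$c_{j+1}\le r\le c_j,\qquad [r]=y_m .$$
This is clear if $x\le[c_j-c_{j+1}]$. In the other case $y_m=[c_j]$ and we take $r=c_j$.

Define projections $d_1\ge\dots\ge d_{m-1}$ by
$$d_i=c_i\ \ (i<j),\qquad d_j=c_j-r+c_{j+1},\qquad d_i=c_{i+1}\ \ (i>j).$$
Their sum $d$ commutes with $r$, and $d+r=\sum c_i$. For $k\le j$ we have
$$\sum_{i=k}^{m-1}[d_i]+y_m=\sum_{i=k}^m[c_i]\le\sum_{i=k}^{m-1}y_i+y_m,$$
and $y_m$ can be cancelled by Lemma \ref{cancel}. For $i>j$ we have $[d_i]\le[c_{j+1}]\le y_m\le y_i$. So the induction hypothesis applies to the $d_i$ and $y_1,\dots,y_{m-1}$. It gives commuting projections $r_1',\dots,r_{m-1}'$ with sum $d$ and $[r_i']\le y_i$.

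These projections and $r$ belong to the von Neumann algebra $\{d\}'\cap M$. Apply Lemma \ref{conj} in this algebra, to $r$ and to the atoms of the Boolean algebra generated by the $r_i'$. We get a unitary $u$ commuting with $d$ such that $uru^*$ commutes with every $r_i'$. The projections $r_i=u^*r_i'u$ for $i<m$, together with $r_m=r$, commute and have sum $d+r$.
\end{proof}

\begin{theorem}\label{suff}
If $w$ is an invariant submodular capacity on a von Neumann algebra, then $\Phi_w$ is subadditive.
\end{theorem}
\begin{proof}
Note that $p\precsim q$ implies $w(p)\le w(q)$. If $x\le y$ in $M_h$, then $E_x(t)\wedge E_y(t)^\perp=0$ for all $t$. By (\ref{kap}) it follows that $\Phi_w(x)\le\Phi_w(y)$, whether or not $x$ and $y$ commute.

Let $q_1,\dots,q_m$ be projections, and take $c_j$ and $r_i$ as in Proposition \ref{GR}. We have $\sum q_i\le\sum c_j+1=\sum r_i+1$. Theorem \ref{classical}, in the abelian algebra generated by the $r_i$, gives
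\begin{equation}\label{almost}
\Phi_w\Big(\sum q_i\Big)\le\sum w(r_i)+w(1)\le\sum w(q_i)+w(1).
\end{equation}

Now let $a,b\in M_h$. By (C1) we may assume $a,b\ge0$. Fix an integer $N\ge1$ and put $a_k=E_{Na}(k)$ and $b_k=E_{Nb}(k)$ for $k\ge0$. Only finitely many of these projections are non-zero, and $Na\le\sum a_k\le Na+1$. By (C2),
$$\sum w(a_k)=\Phi_w\Big(\sum a_k\Big)\le N\Phi_w(a)+w(1),$$
and likewise for $b$. Using (\ref{almost}) we obtain
$$N\Phi_w(a+b)\le\Phi_w\Big(\sum a_k+\sum b_k\Big)\le N\Phi_w(a)+N\Phi_w(b)+3w(1).$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{General capacities}

\subsection{Overview}

Only one consequence of subadditivity will be used, and it makes sense for functions which are not monotone.

\begin{definition}
Let $v:P(M)\to\RR$ and $C>0$. A hermitian functional $\rho$ with $\|\rho\|\le C$ \emph{supports $v$ at $p$} if $\rho\le v$ on $P(M)$ and $\rho(p)=v(p)$. We say that $v$ is \emph{supported on nested pairs}, with constant $C$, if for all projections $p\le q$ some $\rho$ supports $v$ at both $p$ and $q$.
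\end{definition}

Such a function is Lipschitz: if $\rho$ supports $v$ at $p$, then $v(p)-v(q)\le\rho(p-q)\le C\|p-q\|$ for every projection $q$. Most of this section is spent on the following result.

\begin{theorem}\label{rigid}
Let $M$ have no summand of type $\mathrm I_2$, and let $v:P(M)\to\RR$ be supported on nested pairs. There is a hermitian $\varphi\in M^*$ such that $v-\varphi$ is unitarily invariant.
\end{theorem}

The idea is to differentiate $v$ along unitary orbits. In subsection \ref{s3} we show that on $M_3(\CC)$ a single point of non-differentiability would spread to a set of full measure, against Rademacher's theorem.

In subsection \ref{scorner} we deduce that, in any $M$ without a summand of type $\mathrm I_2$, all the functionals which support $v$ at $p$ agree on the corner $pMp^\perp$. The values obtained in this way are compatible for nested projections.

In subsection \ref{sder} we assemble these values into a derivation from $M$ to $M^*$. The hermitian part of the functional which implements it is the required $\varphi$.

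In subsection \ref{sclass} we return to capacities and make both terms of the decomposition monotone.

\subsection{The case of $M_3(\CC)$}\label{s3}

Let $G_1$ and $G_2$ be the manifolds of projections of rank $1$ and $2$ in $M_3(\CC)$. We call their elements lines and planes. For a unit vector $x$ we write $p_x$ for the projection on $\CC x$, so that $p_x\le p_y^\perp$ if and only if $x\perp y$. The tangent space at a projection $q$ consists of the hermitian matrices $h$ with $qhq=q^\perp hq^\perp=0$. We give it the inner product $\tr(hh')$.

Fix a function $u:P(M_3(\CC))\to\RR$ and a constant $C$. We say that a hermitian matrix $\rho$ with $\|\rho\|\le C$ \emph{touches $u$ at $q$} if the function $q'\mapsto u(q')-\tr(\rho q')$ attains its minimum at $q$.

\begin{propo}\label{M3}
Suppose that for every line $q_1$ and every plane $q_2\ge q_1$, some matrix touches $u$ at both $q_1$ and $q_2$. Then $u$ is differentiable at every point of $G_1$ and $G_2$. If $\rho$ and $\rho'$ touch $u$ at the same line or plane $q$, then $q^\perp\rho q=q^\perp\rho'q$.
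\end{propo}
\begin{proof}
As above, $u$ is Lipschitz on $G_1$ and $G_2$. Hence, if $\rho_n$ touches $u$ at $q_n$, and $\rho_n\to\rho$ and $q_n\to q$, then $\rho$ touches $u$ at $q$.

Call $q$ \emph{smooth} if $u$ is differentiable at $q$. By Rademacher's theorem almost every line and almost every plane is smooth. If $\rho$ touches $u$ at a smooth point $q$, the first order condition for a minimum gives
\begin{equation}\label{grad}
\nabla u(q)=q\rho q^\perp+q^\perp\rho q .
\end{equation}
So the last assertion follows from the first.

We claim that \emph{a line which lies in two distinct smooth planes is smooth.} Let $p_x$ be the line and let $p_{y_1}^\perp$, $p_{y_2}^\perp$ be the planes. The vectors $y_1,y_2$ form a basis of $x^\perp$. Take unit vectors $x_n\to x$ such that $p_{x_n}$ is smooth, and unit vectors $y_{i,n}\perp x_n$ with $y_{i,n}\to y_i$. Let $\rho_{i,n}$ touch $u$ at $p_{x_n}$ and at $p_{y_{i,n}}^\perp$. Every limit point of the bounded sequence $(\rho_{i,n})_n$ touches $u$ at the smooth plane $p_{y_i}^\perp$. Using (\ref{grad}) twice we get
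$$\langle\nabla u(p_{x_n})x_n,y_{i,n}\rangle=\langle\rho_{i,n}x_n,y_{i,n}\rangle\longrightarrow\langle\nabla u(p_{y_i}^\perp)x,y_i\rangle\qquad(i=1,2).$$
The gradients $\nabla u(p_{x_n})$ are bounded, and each of their limit points is a tangent vector $h$ at $p_x$. Such a vector is determined by $hx\in x^\perp$, hence by the two numbers $\langle hx,y_i\rangle$. The limit above shows that these numbers do not depend on the sequence. So $\nabla u(q)$ has a limit as $q$ tends to $p_x$ through smooth lines.

Now work in a chart and subtract from $u$ the linear function given by this limit. For each $\epsilon>0$, the result is a Lipschitz function whose gradient has norm at most $\epsilon$ almost everywhere on a small ball around $p_x$. It is therefore $\epsilon$-Lipschitz on that ball. This proves that $u$ is differentiable at $p_x$, as claimed.

The function $q\mapsto u(q^\perp)$ satisfies the same hypothesis, with $-\rho$ in place of $\rho$. So we also know that \emph{a plane which contains two distinct smooth lines is smooth.}

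Suppose that a line $p_x$ is not smooth. Then at most one of the planes containing $p_x$ is smooth, and each of the others contains at most one smooth line. In $G_1=\CC P^2$ these planes are the projective lines through the point $p_x$, and they fibre $G_1\setminus\{p_x\}$ over $\CC P^1$. The set of smooth lines is measurable and meets all fibres but one in at most one point. By Fubini's theorem it has measure zero, a contradiction. Hence every line is smooth, and then so is every plane.
\end{proof}

\subsection{Supporting functionals and corners}\label{scorner}

In this subsection and the next, $M$ and $v$ are as in Theorem \ref{rigid}. We note that
\begin{equation}\label{span}
pMp^\perp\ \text{is the norm-closed linear span of its partial isometries.}
\end{equation}
To see this, take a polar decomposition $x=s|x|$ and approximate $|x|$ by linear combinations of its spectral projections.

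\begin{propo}\label{corner}
If $\rho$ and $\rho'$ support $v$ at $p$, they agree on $pMp^\perp$.
\end{propo}
\begin{proof}
By (\ref{span}) it is enough to show $\rho(s)=\rho'(s)$ for a non-zero partial isometry $s$ with $e=ss^*\le p$ and $f=s^*s\le p^\perp$.

First case: there is a projection $g\sim e$, orthogonal to $e+f$, with $g\le p$ or $g\le p^\perp$. Then $e,f,g$ are the diagonal matrix units of a $*$-subalgebra $N\simeq M_3(\CC)$ which contains $s$. Its unit $1_N=e+f+g$ commutes with $p$. Put
$$q_0=p1_N\in\{e,\,e+g\},\qquad t=p-q_0,\qquad u(q)=v(t+q)\quad(q\in P(N)).$$
If a functional $\omega$ supports $v$ at $t+q$, then $u-\omega\ge\omega(t)$ on $P(N)$, with equality at $q$. So the density matrix of $\omega|_N$, which has norm at most $C$, touches $u$ at $q$. It follows that $u$ satisfies the hypothesis of Proposition \ref{M3}, and that the densities of $\rho|_N$ and $\rho'|_N$ both touch $u$ at $q_0$. Since $s=q_0s(1_N-q_0)$, that proposition gives $\rho(s)=\rho'(s)$.

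Second case: $e$ is abelian. Let $z=c(e)=c(f)$ and $r=z-e-f$. The central projection $z-c(r)$ is a sum of two equivalent abelian projections. It is zero, because $M$ has no summand of type $\mathrm I_2$. Now $r$ commutes with $p$. Put $z_1=c(rp)$ and $z_2=z-z_1$, so that $z_2\le c(rp^\perp)$. An abelian projection is subequivalent to any projection whose central support is at least as large. Hence $z_1e\precsim rp$ and $z_2e\precsim rp^\perp$. Each of $z_1s$ and $z_2s$ is thus zero or covered by the first case, and $s$ is their sum.

General case: choose a maximal orthogonal family of pairs of non-zero equivalent subprojections of $e$. It yields a decomposition $e=e_1+e_2+e_3$ in which $e_1\sim e_2$, and $e_3$ contains no two orthogonal equivalent non-zero projections. This means that $e_3$ is abelian. The first case applies to $e_1s$ with $g=e_2$, and to $e_2s$ with $g=e_1$. The second case applies to $e_3s$.
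\end{proof}

For each $p$ we now choose a functional $\rho_p$ which supports $v$ at $p$.

\begin{lemma}\label{compat}
If $p\le q$, then $\rho_p$ and $\rho_q$ agree on $pMq^\perp$.
\end{lemma}
\begin{proof}
Let $\rho$ support $v$ at $p$ and at $q$. The space $pMq^\perp$ lies in both $pMp^\perp$ and $qMq^\perp$. By Proposition \ref{corner} we have $\rho_p=\rho=\rho_q$ on it.
\end{proof}

\subsection{The linear part}\label{sder}

\begin{propo}\label{T}
There is $T\in M^*$ which agrees with $\rho_p$ on $pMp^\perp$ for every $p\in P(M)$.
\end{propo}
\begin{proof}
Define $m:P(M)\to M^*$ by
$$m(p)(x)=\rho_p(pxp^\perp)-\rho_{p^\perp}(p^\perp xp).$$
Then $\|m(p)\|\le2C$. Let $p,q,r$ be orthogonal projections with sum $1$. Fix $x\in M$, and abbreviate $\rho_e(exf)$ to $(e,f)$. Lemma \ref{compat} gives
\begin{align*}
m(p)(x)&=(p,q)+(p,r)-(q,p)-(r,p),\\
m(q)(x)&=(q,p)+(q,r)-(p,q)-(r,q),\\
m(p+q)(x)&=(p,r)+(q,r)-(r,p)-(r,q).
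\end{align*}
So $m(p+q)=m(p)+m(q)$. By Theorem \ref{BW}, $m$ extends to a bounded linear map $D:M\to M^*$.

The elements $x$ and $px+xp$ have the same off-diagonal corners with respect to $p$. Therefore $D(p)=p\cdot D(p)+D(p)\cdot p$. For orthogonal $p$ and $q$, this identity applied to $p$, $q$ and $p+q$ yields
$$p\cdot D(q)+D(q)\cdot p+q\cdot D(p)+D(p)\cdot q=0 .$$
It follows that $D(a^2)=a\cdot D(a)+D(a)\cdot a$ when $a\in M_h$ has finite spectrum. The identity extends to $M_h$ by continuity, and to $M$ by polarization.

Let $T$ be given by Theorem \ref{JH}. For $x\in pMp^\perp$ we have $px-xp=x$, and so $T(x)=D(p)(x)=\rho_p(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Write $T=\varphi+i\chi$ with $\varphi$ and $\chi$ hermitian. For $p\in P(M)$ and $h\in M_h$, put $p_\theta=e^{i\theta h}pe^{-i\theta h}$. Its derivative is $x_\theta+x_\theta^*$, where
$$x_\theta=-i\,p_\theta hp_\theta^\perp\in p_\theta Mp_\theta^\perp .$$
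The function $\theta\mapsto v(p_\theta)$ is Lipschitz. Let $\theta$ be a point where it is differentiable. The function $\theta'\mapsto(v-\rho_{p_\theta})(p_{\theta'})$ has a minimum at $\theta$, so by Proposition \ref{T}
$$\frac{d}{d\theta}v(p_\theta)=\rho_{p_\theta}(x_\theta+x_\theta^*)=2\operatorname{Re}T(x_\theta)=\varphi(x_\theta+x_\theta^*)-2\operatorname{Im}\chi(x_\theta).$$
In other words, for almost every $\theta$,
\begin{equation}\label{ode}
\frac{d}{d\theta}(v-\varphi)(p_\theta)=\chi\big(p_\theta hp_\theta^\perp+p_\theta^\perp hp_\theta\big).
\end{equation}

Let $s$ be a partial isometry such that $e=ss^*$ and $f=s^*s$ are orthogonal. Take $p=\frac12(e+f+s+s^*)$ and $h=e-f$. Then
$$p_\theta=\tfrac12\big(e+f+e^{2i\theta}s+e^{-2i\theta}s^*\big),\qquad p_\theta hp_\theta^\perp+p_\theta^\perp hp_\theta=h .$$
By (\ref{ode}), the periodic Lipschitz function $(v-\varphi)(p_\theta)$ has derivative $\chi(e-f)$ almost everywhere. Hence $\chi(e)=\chi(f)$.

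So $\chi$ takes the same value on any two orthogonal equivalent projections. Apply this to $\frac12\big(e+f\pm(\lambda s+\bar\lambda s^*)\big)$, where $|\lambda|=1$. We get $\operatorname{Re}(\lambda\chi(s))=0$ for all such $\lambda$, that is, $\chi(s)=0$. By (\ref{span}), $\chi$ vanishes on $qMq^\perp$ for every projection $q$.

The right-hand side of (\ref{ode}) is therefore zero for all $p$ and $h$, and $v-\varphi$ is constant along every curve $p_\theta$. Since every unitary of $M$ has the form $e^{ih}$, the proof is complete.
\end{proof}

\subsection{The classification theorem}\label{sclass}

\begin{theorem}\label{main}
Let $M$ be a von Neumann algebra with no summand of type $\mathrm I_2$, and let $v$ be a capacity on $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Phi_v(a+b)\le\Phi_v(a)+\Phi_v(b)$ for all $a,b\in M_h$.
\item[(ii)] For all projections $p\le q$ there is a positive functional $\rho$ such that $\rho\le v$ on $P(M)$, $\rho(p)=v(p)$ and $\rho(q)=v(q)$.
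\item[(iii)] $v=\psi+w$, where $\psi$ is a positive linear functional and $w$ is an invariant submodular capacity.
\end{enumerate}
\end{theorem}
\begin{proof}
If (iii) holds then $\Phi_v=\psi+\Phi_w$, and (i) follows from Theorem \ref{suff}.

Assume (i), and let $p\le q$. The functional $\Phi_v$ is sublinear. By the Hahn--Banach theorem there is a real linear functional $\rho\le\Phi_v$ on $M_h$ with $\rho(p+q)=\Phi_v(p+q)$. By (C2) this value is $v(p)+v(q)$. Since $\rho(p)\le v(p)$ and $\rho(q)\le v(q)$, both are equalities. For $a\le0$ we have $\rho(a)\le\Phi_v(a)\le0$, so $\rho$ is positive. This proves (ii).

Assume (ii). Let $p,q$ commute, and choose $\rho$ for the nested pair $p\wedge q\le p\vee q$. Then
$$v(p\wedge q)+v(p\vee q)=\rho(p)+\rho(q)\le v(p)+v(q),$$
so $v$ is submodular. The functionals in (ii) have norm $\rho(1)\le v(1)$. By Theorem \ref{rigid} we can write $v=\varphi+v_0$, with $\varphi$ hermitian and $v_0$ unitarily invariant. The function $v_0$ is bounded and submodular. It remains to correct both terms by a trace.

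Put $\delta(p)=v_0(p^\perp)-v_0(1)$. This function is bounded and unitarily invariant. Submodularity for $p^\perp$ and $q^\perp$ gives $\delta(p+q)\le\delta(p)+\delta(q)$ when $p$ and $q$ are orthogonal. Also $\delta(p)=\varphi(p)+v(p^\perp)-v(1)\le\varphi(p)$. Define
$$\tau(p)=\sup\Big\{\sum_{i=1}^k\delta(p_i)\ :\ k\ge1,\ p_i\in P(M),\ p=p_1+\dots+p_k\Big\}.$$
Then $\delta\le\tau\le\varphi$, and $\tau$ is unitarily invariant and superadditive on orthogonal projections.

To see that $\tau$ is additive, let $p=p'+p''=\sum p_i$ be two orthogonal decompositions. Lemma \ref{conj}, applied in $pMp$, gives a unitary $u\in M$ commuting with $p$ such that $q'=up'u^*$ and $q''=up''u^*$ commute with every $p_i$. Then
$$\sum_i\delta(p_i)\le\sum_i\delta(p_iq')+\sum_i\delta(p_iq'')\le\tau(q')+\tau(q'')=\tau(p')+\tau(p'').$$
So $\tau$ is additive. By Theorem \ref{BW} it is the restriction of a bounded linear functional.

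Set $\psi=\varphi-\tau$ and $w=v_0+\tau$. The functional $\psi$ is non-negative on projections, hence positive. The function $w=v-\psi$ is submodular and unitarily invariant, and $w(0)=0$. If $r$ and $p$ are orthogonal, submodularity for the pair $r+p$, $p^\perp$ gives
$$v_0(r+p)-v_0(r)\ge v_0(1)-v_0(p^\perp)=-\delta(p)\ge-\tau(p).$$
Thus $w(r+p)\ge w(r)$, and $w$ is a capacity. It is invariant by Proposition \ref{inv}. This proves (iii).
\end{proof}

\section{Some consequences}

In a factor the invariant term can be written down. Recall that a $\sigma$-finite factor has a dimension function $d:P(M)\to[0,\infty]$. It is additive on orthogonal projections, and $p\precsim q$ if and only if $d(p)\le d(q)$.

\begin{cor}
Let $v$ be a capacity on a $\sigma$-finite factor which is not of type $\mathrm I_2$. Then $\Phi_v$ is subadditive if and only if $v=\psi+g\circ d$, where $\psi$ is a positive functional and $g$ is a real-valued non-decreasing function on the range of $d$, with $g(0)=0$, which is concave on the finite part of this range. In particular the subadditive Choquet integrals are the following.
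\begin{enumerate}
\item On $M_n(\CC)$ with $n\ge3$: the functionals $a\mapsto\tr(\rho a)+\sum_ic_i\lambda_i(a)$, where $\rho\ge0$, $c_1\ge\dots\ge c_n\ge0$, and $\lambda_1(a)\ge\dots\ge\lambda_n(a)$ are the eigenvalues of $a$.
\item In type $\mathrm{III}$: the functionals $a\mapsto\psi(a)+\varepsilon\max\sigma(a)$, where $\psi\ge0$ and $\varepsilon\ge0$.
\end{enumerate}
\end{cor}
\begin{proof}
The invariant capacities are the functions $g\circ d$ with $g$ non-decreasing and $g(0)=0$. Suppose that $g\circ d$ is submodular. Taking orthogonal projections of finite dimensions $s,t,t$ gives $g(s+2t)+g(s)\le2g(s+t)$. For a monotone function this means concavity.

Conversely, concavity gives the submodular inequality for finite $p$ and $q$. If one of them is infinite, it is equivalent to $p\vee q$, and the inequality follows from monotonicity. Now apply Theorem \ref{main}. For the two special cases, put $c_i=g(i)-g(i-1)$ and $\varepsilon=g(\infty)$ respectively.
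\end{proof}

Theorem \ref{rigid} does not require monotonicity, and so it applies to convex bodies in the space $\Herm(n)$ of hermitian matrices. For $c_1\ge\dots\ge c_n$, the \emph{Schur--Horn orbitope} $O(c)$ is the convex hull of the hermitian matrices with eigenvalues $c_1,\dots,c_n$ (see \cite{SSS}). Its support function is $\sum_ic_i\lambda_i(a)$. For $n=2$ it is a ball, which has many Minkowski summands that are not balls.

\begin{cor}
Let $n\ge3$, and let $K,L\subset\Herm(n)$ be compact convex sets with $K+L=O(c)$. Then $K$ is a translate of a Schur--Horn orbitope.
\end{cor}
\begin{proof}
The support functions satisfy $h_K+h_L=h_{O(c)}$. The right-hand side is additive on the cone generated by $\pm1$ and any chain of projections. Since $h_K$ and $h_L$ are subadditive, they are additive on this cone too.

For $p\le q$, a point of $K$ which maximizes the pairing with $p+q$ therefore supports $h_K$ at $p$ and at $q$. By Theorem \ref{rigid} there is a hermitian matrix $\rho$ such that $h_K(p)-\tr(\rho p)$ depends only on the rank of $p$. Additivity along chains gives $h_K(a)=\tr(\rho a)+\sum_ic_i'\lambda_i(a)$ for some real numbers $c_i'$. Subadditivity, applied to two diagonal projections of rank $i$ whose product has rank $i-1$, gives $c_{i+1}'\le c_i'$. Hence $K=\rho+O(c')$.
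\end{proof}

The total variation of a function on a weighted graph is the integral of the perimeters of its level sets. The next corollary shows that in a noncommutative algebra such a formula rules out any dependence on the position of a projection within its unitary orbit.

\begin{cor}
Let $M$ have no summand of type $\mathrm I_2$, and let $L$ be a norm continuous seminorm on $M_h$ with $L(1)=0$. Suppose that the coarea formula
$$L(a)=\int_\RR L(E_a(t))\,dt$$
holds for all $a\in M_h$ of finite spectrum. Then $L(uau^*)=L(a)$ for all $a\in M_h$ and all unitaries $u\in M$.
\end{cor}
\begin{proof}
For $p\le q$ the formula gives $L(p+q)=L(p)+L(q)$. As in the proof of Theorem \ref{main}, the Hahn--Banach theorem shows that $L|_{P(M)}$ is supported on nested pairs. The norms of the functionals are bounded because $L$ is continuous. So $L=\varphi+v_0$ on projections, with $v_0$ unitarily invariant.

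From $L(p)=L(p^\perp)$ we get $2\varphi(p)=\varphi(1)+v_0(p^\perp)-v_0(p)$. Hence $\varphi$, and with it $L$, is unitarily invariant on projections. The coarea formula extends this to elements of finite spectrum, and continuity extends it to $M_h$.
\end{proof}

\section{Conclusion and outlook}

For an abelian algebra every function on projections is invariant, and Theorem \ref{main} is Choquet's theorem. On a factor it extends the known criterion for bounded functions of the trace to all capacities, and shows that the only further examples come from adding a linear functional. The classical recipe of composing a probability with a concave function, which produces expected shortfall and the other distortion risk measures, thus carries over to traces but fails for general states. The examples of section 2 show that $2\times2$ matrices give no warning of this rigidity.

Two cases lie outside our results. Our capacities are finite, whereas the non-linear traces of \cite{NW2,NW3} may take the value $+\infty$. For such capacities the bound on supporting functionals, which we used from Proposition \ref{M3} onwards, is no longer available. One can also define comonotonic additivity on a $C^*$-algebra by functional calculus, without reference to projections. Theorem \ref{JH} holds in that generality, but a substitute for Theorem \ref{BW} would be needed.

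\end{document}
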